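# Null-polygonal minimal surfaces near the regular polygon: general number of cusps and exact mass-coupling relation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We expand the strong-coupling remainder function of $\mathcal N=4$ super Yang-Mills theory around the regular null $n$-gon, for every $n\ge6$ not divisible by four. A conserved Wronskian of the Y-system reduces the problem to first-order perturbation theory for a fourth-order differential equation. For surfaces in AdS$_4$ with arbitrary masses we obtain the leading and next-to-leading terms in closed form. We also find the exact mass-coupling relation for the norm of the perturbation in the $SU(n-4)_4/U(1)^{n-5}$ homogeneous sine-Gordon model. It shows that the earlier seven-point formula is exact for one mass or two equal masses, but not in general. Finally, we determine the Hessian of the remainder function in all $3(n-5)$ cross-ratios of the AdS$_5$ problem.

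## 1 Introduction

At strong coupling, gluon amplitudes and null Wilson loops in planar $\mathcal N=4$ super Yang-Mills theory are computed by minimal surfaces in AdS [1]. The regularized area differs from the BDS expression [2] by a function of cross-ratios, the remainder function $R_n$. Integrability reduces its computation to thermodynamic Bethe ansatz (TBA) equations [3, 4, 5]. For AdS$_3$ and AdS$_4$ these belong to homogeneous sine-Gordon (HSG) models [6]. When the overall scale $l$ of their masses goes to zero (the UV limit), the polygon becomes regular.

Expansions around this limit are known for six cusps [7] and for AdS$_3$ [8]. Hatsuda, Ito and Satoh [9] developed conformal perturbation theory for AdS$_4$ and obtained the leading term for $n=6,7$. Their method needs the relation between the masses and the coupling. For $n=7$ they fitted a polynomial in fractional powers of the masses to Fateev's one-scale results [10], and for larger $n$ the relation was left open. An exact two-scale relation was found later for the $SU(3)_2/U(1)^2$ model, which describes ten cusps in AdS$_3$ [11].

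The aim of this paper is to treat all $n\notin4\mathbb Z$, arbitrary masses and general kinematics. We obtain:

1. the terms of order $l^{16/n}$ and $l^{24/n}$ of $R_n$ in AdS$_4$, eqs. (6.3)–(6.5);
2. the exact mass-coupling relation needed in [9], eq. (5.4), and the cancellation of the bulk term, which was assumed there for general $n$;
3. the full Hessian of $R_n$ at the regular polygon in AdS$_5$, eq. (6.7).

To our knowledge these results are new for $n\geq7$, apart from the cases covered by [9, 10], which serve as checks.

We build on two known ideas. The first is that the area generates the rotation of the spectral parameter [3, 12, 13]. We derive an explicit form of this statement from the AdS$_5$ TBA equations. The second is the ODE/IM correspondence [14] and the conformal limit of its massive version [15, 16, 17], which have been developed for polynomial potentials in [18, 19]. Closest in method is the recent work of Tateo [20], who obtains the UV coefficients of the one-scale Lee–Yang model from Gamma-function series for a second-order equation. The inputs that we use without proof are stated in section 2. All decimals are evaluations of closed formulas.

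Section 2 fixes the setting, and section 3 derives the variation of the area. Sections 4, 5 and 6 expand the T-functions, the free energy and the remainder function. Section 7 contains our conclusions. Two computations are deferred to appendices.

## 2 TBA equations for minimal surfaces

Throughout, $n\ge6$, $n\notin4\mathbb Z$, and
$$N=n-4,\quad [x]=\sin\frac{\pi x}{n},\quad c_x=\cos\frac{\pi x}{n},\quad \omega=e^{2\pi i/n},\quad \gamma(x)=\frac{\Gamma(x)}{\Gamma(1-x)} .$$
We write $f^\pm(\theta)=f(\theta\pm i\pi/4)$ and $f^{[r]}=f(i\pi r/4)$. The indices are $a=1,2,3$ and $s=1,\dots,N-1$, and we set $d=s+2$.

### 2.1 Functional relations and TBA equations

In the conventions of [9], the AdS$_5$ Y-system [5] is
$$\frac{Y^-_{a,s}Y^+_{4-a,s}}{Y_{a+1,s}Y_{a-1,s}}=\frac{(1+Y_{a,s+1})(1+Y_{4-a,s-1})}{(1+Y_{a+1,s})(1+Y_{a-1,s})},\tag{2.1}$$
with $Y_{a,0}=Y_{a,N}=0$ and $Y_{0,s}=Y_{4,s}=\infty$. Define even and odd parts by
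$$y_{a,s}=\tfrac12\log (Y_{a,s}Y_{4-a,s}),\qquad y^o_s=\tfrac12\log(Y_{1,s}/Y_{3,s}),$$
and define $L_{a,s}$, $L^o_s$ in the same way from $1+Y$. The AdS$_4$ surfaces considered here have $y^o=0$.

Let $I$ and $I'$ be the incidence matrices of $A_{N-1}$ and $A_3$, acting on $s$ and $a$. Put
$$D=I-I',\qquad M=\sqrt2-I,\qquad (Ef)_s=f_{s+1}-f_{s-1}.$$
On even vectors $I'$ has eigenvalues $\pm\sqrt2$, so $D$ is invertible there because $N\notin4\mathbb Z$. With $t=\log T:=D^{-1}y$, eq. (2.1) becomes
$$y=Dt,\qquad L=t^++t^--I't,\qquad y^{o-}-y^{o+}=EL^o .\tag{2.2}$$
For masses $m_s$ near the positive axis, the TBA equations of [5] read
$$t=\tfrac12\,v\otimes M^{-1}(\bar me^\theta+me^{-\theta})+\mathcal K*L,\qquad y^o=-C+E\phi,\qquad \phi=\tfrac i\pi\tanh2\theta*L^o.\tag{2.3}$$
Here $v=(1,\sqrt2,1)$, the $C_s$ are constants, and $\mathcal K$ has Fourier transform $(2\cosh\frac{\pi k}4-I')^{-1}$. Note that $\phi^--\phi^+=L^o$.

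### 2.2 Remainder function

The remainder function is $R_n=\Delta A_{\rm BDS}+H$, where $H=A_{\rm periods}+A_{\rm free}$ and
$$A_{\rm periods}=\frac{\bar m\cdot M^{-1}m}{2\sqrt2},\qquad A_{\rm free}=\frac{\bar m\cdot J_++m\cdot J_-}{4\pi},\qquad J_{\pm,s}=\int d\theta\, e^{\pm\theta}\sum_av_aL_{a,s}.\tag{2.4}$$
The period term is the inverse intersection form of [5], evaluated on periods proportional to $v$. For $n=6,7$ it gives the matrices listed in [9].

The cross-ratios are the $Y^{[r]}_{a,s}$ with $r\equiv a+s$ mod 2. They determine $T^{[r]}_{a,s}$ for the other parity of $r$. In particular, $u_s=Y_{2,s}/(1+Y_{2,s})$ gives
$$u_{ij}=\frac{x^2_{i,j+1}x^2_{i+1,j}}{x^2_{ij}x^2_{i+1,j+1}},\qquad j-i=d.$$
We denote by $\langle\cdot\rangle$ the average over the $n$ cyclic images $r\to r+2$.

For $n\notin4\mathbb Z$, a rescaling $x^2_{ij}\to\Lambda_i\Lambda_jx_{ij}^2$ sets all $x^2_{i,i+2}=1$. The remaining $x^2_{ij}$ are then the $T_{2,s}$, and the BDS-like term of [4] vanishes. Summing the logarithms of the BDS formula [2] by parts gives
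$$\Delta A_{\rm BDS}=-\frac18\sum_{i=1}^n\sum_{j=i+3}^{i+n-3}\Big[{\rm Li}_2(1-u_{ij})-\log x^2_{ij}\,\log u_{ij}\Big].\tag{2.5}$$
Another summation by parts turns its variation into $\frac18\sum\log u_{ij}\,\delta\log[(1-u_{ij})x^2_{ij}x^2_{i+1,j+1}]$. By (2.2) the last bracket is $T_{1,s}^2$, so
$$\delta\Delta A_{\rm BDS}=\frac n4\sum_s\langle\log u_s\;\delta t_{1,s}\rangle.\tag{2.6}$$

### 2.3 Linear problem and UV limit

The AdS$_4$ surfaces are labeled by a polynomial
$$P(z)=\prod_{s=1}^N(z-z_s)=z^N+\sum_{j=2}^Np_jz^{N-j}.$$
We take three properties of the associated linear problem as input.

**(i) Scaling and periods** [4, 5]. The Y-functions depend only on $p_je^{-4j\theta/n}$ and $\bar p_je^{4j\theta/n}$. The masses are periods of $P^{1/4}dz$. For real zeros $z_1>\dots>z_N$,
$$m_s=2\sqrt2\int_{z_{s+1}}^{z_s}|P|^{1/4}dz,\tag{2.7}$$
and complex masses follow by holomorphic continuation. Thus $p_j\propto l^{4j/n}$.

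**(ii) Conformal limit** [15–18]. When $\bar p_j$ is set to zero at fixed $p_j$, the T-functions are the Wronskians of the subdominant solutions of
$$\psi''''=P(z)\psi.\tag{2.8}$$

**(iii) Regularity.** Near the regular polygon, the Y-functions and $H$ are analytic in $p_j,\bar p_j$ for AdS$_4$, and in the cross-ratios for AdS$_5$. This is the usual premise of UV expansions. Its second half is not needed for the AdS$_4$ expansion in the masses.

At the regular polygon $H=\pi(n-4)(n-5)/2n$ [5, 9]. With
$$X_d=[d-2][d+2],\qquad\rho_a=[a][4-a],$$
the constant solution of (2.2) is
$$Y_{a,s}=\frac{X_d}{\rho_a},\qquad T_{1,s}=Q_d:=\frac{[d-1][d][d+1]}{[1][2][3]},\qquad T_{2,s}=\tilde Q_d:=\frac{[d]}{[2]}Q_d,\qquad u_s=\frac{X_d}{[d]^2}.$$
These values and (2.5) give the known UV constant $R_n^{(0)}$. We write $w_{a,s}=Y_{a,s}/(1+Y_{a,s})$.

## 3 Variation of the area

Let $\delta$ be any variation of $m,\bar m,C$, and let $\partial=\partial_\theta$. Since $\log(1+Y_{a,s})$ depends on $Y_{a,s}$ alone,
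$$\delta y\cdot\partial L-\partial y\cdot\delta L+2(\delta y^o\cdot\partial L^o-\partial y^o\cdot\delta L^o)=0.\tag{3.1}$$
Define
$$W^e=\delta t\cdot D\,\partial t^+-\partial t\cdot D\,\delta t^+,\qquad W^o=-\delta y^o\cdot(\partial\phi+\partial\phi^+)+\partial y^o\cdot(\delta\phi^+-\delta\phi).$$
By (2.2) and $D^T=D$, the even part of (3.1) equals $W^e-W^{e-}$. For the odd part we use $y^{o-}-y^o=E(\phi^--\phi)$ and $E^T=-E$:
$$\begin{aligned}W^o-W^{o-}&=\delta y^o\cdot\partial L^o+\partial y^o\cdot(\delta\phi^+-2\delta\phi+\delta\phi^-)-2\,\partial y^o\cdot(\delta\phi^--\delta\phi)\\&=\delta y^o\cdot\partial L^o-\partial y^o\cdot\delta L^o .\end{aligned}$$
Hence $W=W^e+2W^o$ has period $i\pi/4$. It is analytic for $-\pi/4\le{\rm Im}\,\theta\le0$, and therefore entire.

As ${\rm Re}\,\theta\to+\infty$, $W^o$ decays. The pole at $k=i$ gives $\mathcal K=vv^Te^{-\theta}/(\sqrt2\pi)+O(e^{-3\theta})$ on even vectors, so
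$$y=v\otimes(q_+e^\theta+q_-e^{-\theta})+O(e^{-3\theta}),\qquad q_+=-\frac{\bar m}2,\qquad q_-=-\frac m2-\frac{MJ_+}{\sqrt2\pi}.$$
On these terms $D=-M$, and $v\cdot v=4$. The $e^{2\theta}$ terms of $W^e$ cancel, leaving
$$W\to-4\sqrt2\,i\,\delta(q_+\cdot M^{-1}q_-)=-4i\,\delta\Big(A_{\rm periods}+\frac{\bar m\cdot J_+}{2\pi}\Big).$$
The limit at $-\infty$ is the same with $m\cdot J_-$ in place of $\bar m\cdot J_+$. By Liouville's theorem $W$ is constant. Averaging the two limits, we obtain
$$\boxed{\ \delta H=\frac i4\,(W^e+2W^o)\quad\text{at any }\theta.\ }\tag{3.2}$$

This identity has an immediate consequence in AdS$_4$. By (i) and (iii), $W$ is a power series in $p_je^{-4j\theta/n}$ and $\bar p_je^{4j\theta/n}$. Only its $\theta$-independent monomials can occur, so $H$ is a series in $l^{8/n}$. For $n\notin4\mathbb Z$ it has no $l^2$ term. The bulk term of $A_{\rm free}$ therefore equals $-A_{\rm periods}$.

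## 4 UV expansion of T-functions

To first order in AdS$_4$,
$$\delta t=\sum_{j=2}^N\tau^{(j)}\big(p_je^{-4j\theta/n}+\bar p_je^{4j\theta/n}\big),\qquad (\lambda-I')\tau^{(j)}=wD\tau^{(j)},\quad\lambda=2c_j.\tag{4.1}$$
The coefficient of $p_j$ is computed from (2.8) and turns out to be real. That of $\bar p_j$ follows by complex conjugation at imaginary $\theta$.

### 4.1 Perturbation of the differential equation

Let $\alpha,\beta$ run over $\pm\frac12,\pm\frac32$, and turn on a single $p_j$. Let $\psi_0$ be the solution subdominant on the positive axis. Its Mellin transform $\Psi(\eta)=\int_0^\infty z^{\eta-5/2}\psi_0\,dz$ obeys
$$\Psi(\eta)\prod_\beta(\eta+\beta)=\Psi(\eta+n)+p_j\Psi(\eta+n-j).$$
At $p_j=0$ it is proportional to $\Psi_0(\eta)=n^{4\eta/n}\prod_\beta\Gamma\big(\frac{\eta+\beta}n\big)$. Write $\Psi=\Psi_0\,(1+p_jg_j(-\eta)+\cdots)$. Then
$$g_j(-\eta)-g_j(-\eta-n)=\frac{\Psi_0(\eta+n-j)}{\Psi_0(\eta+n)},$$
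and hence
$$g_j(\alpha)=n^{-4j/n}\sum_{q=1}^\infty\prod_\beta\frac{\Gamma\big(q+\frac{\beta-\alpha-j}n\big)}{\Gamma\big(q+\frac{\beta-\alpha}n\big)}.\tag{4.2}$$

This ${}_4F_3(1)$ series converges for $j>n/4$, where it leaves the asymptotic normalization of $\psi_0$ unchanged. For $j<n/4$ we define it by analytic continuation in $j$. The differences $g_j(\alpha)-g_j(\alpha')$ converge for all $j>0$, so this prescription only selects a normalization.

The pole at $\eta=-\alpha$ gives the coefficient of $z^{\alpha+3/2}$ in $\psi_0$. For the rotated solutions $\psi_k=\omega^{3k/2}\psi_0(\omega^{-k}z;\omega^{-jk}p_j)$, this coefficient is proportional to
$$Z_k^\alpha=\omega^{-\alpha k}\big(1+p_j\,g_j(\alpha)\,\omega^{-jk}+\cdots\big).$$

Equation (2.8) conserves the form $\Omega(f,g)=fg'''-f'g''+f''g'-f'''g$. Evaluating it at infinity gives $\Omega(\psi_k,\psi_{k+1})=0$, while $\Omega(\psi_k,\psi_{k+2})$ is a constant, which we set to 1. Both relations hold for real $j>n/4$ and continue analytically. The normalized Wronskian of $\psi_{k-1},\psi_k,\psi_{k+1},\psi_{k+d}$ is therefore $\Omega(\psi_k,\psi_{k+d})$. Evaluating this at $z=0$ gives
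$$T_{1,s}^{[2k+d]}=i\sum_\alpha\nu_\alpha Z_k^{-\alpha}Z^\alpha_{k+d},\qquad\nu_\alpha=-\frac1{8\prod_{\beta\ne\alpha}[\alpha-\beta]}.$$
The constants $\nu_\alpha=-\nu_{-\alpha}$ are fixed by the values at $d=1,2$, and $\sum_\alpha\nu_\alpha[2\alpha d]=Q_d$. At first order we find
$$F_j(d):=Q_d\,\tau^{(j)}_{1,s}=2\sum_\alpha\nu_\alpha\,g_j(\alpha)\,[(2\alpha+j)d].\tag{4.3}$$
The relation $T_{2,s}=T^+_{1,s}T^-_{1,s}-T_{1,s+1}T_{1,s-1}$ then gives
$$\tilde F_j(d):=\tilde Q_d\,\tau^{(j)}_{2,s}=\lambda Q_dF_j(d)-Q_{d+1}F_j(d-1)-Q_{d-1}F_j(d+1).\tag{4.4}$$

Five consecutive solutions satisfy
$$\psi_{k+2}-T_{1,1}^{[2k+1]}\psi_{k+1}+T_{2,1}^{[2k]}\psi_k-T_{1,1}^{[2k-1]}\psi_{k-1}+\psi_{k-2}=0 .$$
Using $2c_{4x}-2Q_3c_{2x}+\tilde Q_3=16\prod_\beta[x-\beta]$, the first-order part of this relation is
$$16\,\Pi_\alpha\,g_j(\alpha)=2c_{2\alpha+j}F_j(3)-\tilde F_j(3),\qquad\Pi_\alpha:=\prod_\beta[\alpha+j-\beta].\tag{4.5}$$

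### 4.2 Cases of $j=2$ and $j=3$

For $j=2$, (4.3) is a combination of $[d],[3d],[5d]$. For $j=3$ it is a combination of $[2d],[4d],[6d]$. Both vanish at $d=1,2$, which fixes them up to a factor. With (4.4),
$$\tau^{(2)}_{a,s}=\sigma_2\frac{\rho_a}{\rho_1}X_d,\qquad\tau^{(3)}_{1,s}=\sigma_3\,c_dX_d,\qquad\tau^{(3)}_{2,s}=\frac{2[2]}{[3]}\tau^{(3)}_{1,s}.\tag{4.6}$$
Equation (4.5) gives $\sigma_2=-4g_2(\frac32)$ and $\sigma_3=-4[3]g_3(\frac12)/([2]c_3)$.

Gamma functions cancel in these two series. The first reduces to ${}_2F_1(1-\frac4n,1-\frac5n;1-\frac1n;1)$. The second reduces to the well-poised ${}_3F_2(1-\frac4n,1-\frac3n,1-\frac5n;1-\frac1n,1+\frac1n;1)$. The summation theorems of Gauss and Dixon [21] yield
$$\sigma_2=-4n^{-8/n}\,\frac{\Gamma(1-\frac4n)\Gamma(1-\frac5n)\Gamma(\frac8n-1)}{\Gamma(\frac3n)\Gamma(\frac4n)},\tag{4.7}$$
$$\sigma_3=-n^{-12/n}\,\frac{\Gamma(1-\frac5n)\Gamma(\frac6n-\frac12)\prod_{k=1}^3\Gamma(\frac12-\frac kn)}{\pi\,[1]\,\Gamma(\frac3n)\Gamma(\frac4n)}.\tag{4.8}$$

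### 4.3 Directions transverse to AdS$_4$

The Y-system fixes the frequencies of the odd modes only through a periodic function, so we use the integral equation. Linearize (2.3) in $y^o$ about an AdS$_4$ solution with real masses. Eliminating $C$ in favor of $y^o(0)$, in the manner of [22], gives
$$y^o(\theta)=y^o(0)+\frac i\pi\int d\theta'\frac{\sinh2\theta}{\cosh2(\theta-\theta')\cosh2\theta'}\,E\,w_1(\theta')\,y^o(\theta').\tag{4.9}$$

We have $0<w_1<1$ and $\|E\|=2\cos(\pi/N)$. In the norm $\sup_\theta|y^o|/\cosh2\theta$, the integral operator is therefore bounded by $\cos(\pi/N)<1$, uniformly in the masses. By dominated convergence in the Neumann series, the solution tends as $l\to0$ to the unique solution with constant $w_1$.

Any exponential solution $e^{-\epsilon\theta}$ of the linearized Y-system with $|\epsilon|<2$ solves this limiting equation. We claim that the general solution is
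$$y^o_s=\sum_{j=3}^{n-3}\chi_j\,i^{s-1}\frac{X_3}{X_d}f_j(d)\,e^{-\epsilon_j\theta},\qquad\epsilon_j=2-\frac{4j}n,\qquad f_j(3)=1.\tag{4.10}$$
Indeed, (2.2) requires
$$2c_j[d]f_j(d)=[d-2]f_j(d+1)+[d+2]f_j(d-1),\qquad f_j(2)=f_j(n-2)=0 .$$
This is the recurrence of the continuous $q$-ultraspherical polynomials with $q=\omega$ and parameter $q^3$ [21]. Their generating function gives $\sum_df_j(d)x^{d-3}=\prod_{b=-1}^1(1-2c_{j+2b}x+x^2)^{-1}$, that is,
$$f_j(d)=\sum_{b=-1}^1\mu_b\,[(j+2b)d],\qquad\mu_b^{-1}=[j+2b]\prod_{b'\ne b}(2c_{j+2b}-2c_{j+2b'}).\tag{4.11}$$
For $j=3,\dots,n-3$ this gives $f_j(n-2)=\pm f_j(2)=0$. These $N-1$ vectors have distinct eigenvalues $2c_j$, so they span all initial values $y^o(0)$. The claim follows from uniqueness.

## 5 UV expansion of free energy

### 5.1 Surfaces in AdS$_4$

Insert (4.1) into (3.2) and keep the $\theta$-independent terms. This gives
$$W^e=\sum_j\frac{8ij}n[j]\,(\tau^{(j)}\cdot D\tau^{(j)})\,\delta|p_j|^2 .$$
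The norm is evaluated in appendix A. The quadratic part of $H$ is then $\sum_jh_j|p_j|^2$, with
$$h_j=-\frac{2j}n[j]\,\tau^{(j)}\cdot D\tau^{(j)}=4j\sum_\alpha\frac{\prod_\beta[\alpha+j-\beta]}{\prod_{\beta\ne\alpha}[\alpha-\beta]}\,g_j(\alpha)^2.\tag{5.1}$$
For $j=2,3$, the terms with $\Pi_\alpha=0$ drop out and the others follow from (4.5) and (4.6):
$$h_2=-\frac{[4][5]c_4}{[3]}\sigma_2^2,\qquad h_3=-\frac{3[1][5]c_3c_6}{2[3]}\sigma_3^2.\tag{5.2}$$
By the reflection formula,
$$h_2=8\pi n^{-16/n}\,\gamma^2(1-\tfrac4n)\,\gamma(\tfrac8n-1)\,\gamma(1-\tfrac3n)\,\gamma(1-\tfrac5n).\tag{5.3}$$

### 5.2 Mass-coupling relation

Let $\kappa_n$ be the dimensionless HSG coupling, and let $G^2$ be the coefficient of the two-point function of the perturbing operator. Conformal perturbation theory [9] gives the leading correction to $H$ as
$$\frac\pi2(2\pi)^{2-16/n}\gamma^2(1-\tfrac4n)\,\gamma(\tfrac8n-1)\,|\kappa_nG|^2\,l^{16/n}.$$
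Comparing with (5.3) and using $p_2=-\frac12\sum z_s^2$, we obtain
$$\boxed{\ |\kappa_nG|\,l^{8/n}=\frac1\pi\Big(\frac{2\pi}n\Big)^{8/n}\sqrt{\gamma(1-\tfrac3n)\gamma(1-\tfrac5n)}\;\Big|\sum_{s=1}^Nz_s^2\Big|\ }\tag{5.4}$$
where $\sum z_s=0$ and the masses are the Schwarz–Christoffel integrals (2.7).

There is an independent check for every $n$. For real masses, the boundary perturbation formula of [9] gives the coefficient of $\cosh(8\theta/n)$ in $t_{1,1}$ as
$$2\kappa_nG\,l^{8/n}(2\pi)^{1-8/n}B(\tfrac8n-1,1-\tfrac4n)\,[1]\sqrt{[3][5]}.$$
Equating this to our value $2\sigma_2[1][5]p_2$ reproduces (5.4). For $n=6$, moreover, (5.4) gives $\kappa_6G=\frac1{2\pi}\gamma^{1/2}(\frac16)\big(\sqrt\pi\gamma(\frac34)\big)^{4/3}$, which is Fateev's value [10].

### 5.3 Case of seven cusps

Put $e_s=z_s-z_{s+1}$. Then
$$p_2=-\tfrac13(e_1^2+e_1e_2+e_2^2),\qquad p_3=\tfrac1{27}(2e_1+e_2)(e_2-e_1)(e_1+2e_2),$$
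$$m_1=2\sqrt2\,B(\tfrac54,\tfrac54)\,e_1^{3/2}(e_1+e_2)^{1/4}\,{}_2F_1\Big(-\tfrac14,\tfrac54;\tfrac52;\frac{e_1}{e_1+e_2}\Big),\tag{5.5}$$
and $m_2$ follows by $e_1\leftrightarrow e_2$. Regard $G$ as a homogeneous function of the masses. The cases $e_2=0$ and $e_1=e_2$ give
$$\kappa_7G(1,0)=\frac2{3\pi}\sqrt{\gamma(\tfrac27)\gamma(\tfrac47)}\left(\frac{3\Gamma^2(\frac34)}{4\sqrt\pi}\right)^{8/7},\qquad\frac{G(1,1)}{G(1,0)}=3\left(\frac{2\sqrt\pi\,\Gamma(\frac78)}{3\Gamma(\frac34)\Gamma(\frac58)}\right)^{8/7}.$$

The first value appears in [9] with $4\sqrt2$ in place of $4\sqrt\pi$. That is a misprint, since the subsequent equations there require $4\sqrt\pi$. By $\gamma(\frac1{14})\gamma(\frac47)=2^{5/7}\gamma(\frac17)$, the ratio equals the constant $2+B\approx2.102$ of [9]. It was obtained there from a conjectured relation to a non-unitary $W$ minimal model, which we have not used.

For other masses the two results differ. For small $x=e_2/e_1$, (5.5) gives $m_2/m_1\propto x^{3/2}$ and
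$$m_1+\frac{m_2}{\sqrt2}=2\sqrt2\,B(\tfrac54,\tfrac32)\,e_1^{7/4}\big(1+\tfrac78x+O(x^2)\big).$$
Therefore
$$\frac{G(m_1,m_2)}{G(m_1,0)}=1+\frac{4\sqrt2}7\,\frac{m_2}{m_1}+O\big((m_2/m_1)^{4/3}\big).$$
The form $m_1^{8/7}+m_2^{8/7}+B(m_1m_2)^{4/7}$ used in [9] instead has a correction of order $(m_2/m_1)^{4/7}$. It is thus an interpolation, as was also found for its AdS$_3$ counterpart [11].

### 5.4 Transverse directions

In $W^o$, the function $\phi$ enters only through $\partial\phi$ and $\phi^+-\phi$. These are convolutions of $L^o$ with kernels decaying as $e^{-4|\theta|}$, so the limit of section 4.3 can be taken inside them. On a mode $y^o_\epsilon e^{-\epsilon\theta}$ they amount to $\phi=L^o/(2i\sin\frac{\pi\epsilon}4)$, with a finite limit at $\epsilon=0$. Hence
$$W^o=-i\sum_\epsilon\epsilon\cot\frac{\pi\epsilon}4\;\delta y^o_{-\epsilon}\cdot w_1y^o_\epsilon .$$
Using $f_{n-j}=(-1)^{s-1}f_j$ and the norm (A.2), the contribution to $H$ is $\sum_{j=3}^{n-3}h_j^\perp\chi_j\chi_{n-j}$, where
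$$h^\perp_j=\frac{n-2j}{c_j}\;\frac{[5]^2}{64\,[2]^2\prod_{k=-2}^2[j+k]}.\tag{5.6}$$
For $j=n/2$ the first factor is $2n/\pi$. Parity forbids mixed even–odd terms.

## 6 UV expansion of remainder function

### 6.1 General number of cusps

Let $\delta$ now denote first-order terms, and let $\bar t$ be the cyclic average of the second-order term of $t$. Since $\langle\delta t\rangle=0$, integrating (2.6) gives
$$\Delta A^{(2)}_{\rm BDS}=\frac n4\sum_s\Big(\frac12\langle\delta\log u_s\,\delta t_{1,s}\rangle+\bar t_{1,s}\log\frac{X_d}{[d]^2}\Big),\tag{6.1}$$
where $\delta\log u_s=(1-w_{2,s})\delta y_{2,s}$. Averaging (2.2) at second order gives
$$\big((2-I'-wD)\,\bar t\,\big)_{a,s}=\frac12w_{a,s}(1-w_{a,s})\big\langle(\delta y_{a,s})^2+(1-\delta_{a,2})(\delta y_s^o)^2\big\rangle.\tag{6.2}$$
The matrix on the left equals $(1-w)(2-I')+w(2-I)$. It is irreducibly diagonally dominant, hence invertible. Thus (6.1) is determined by the first-order modes of section 4.

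In AdS$_4$, a monomial is $\mathbb Z_n$-invariant only if its total indices in $p$ and in $\bar p$ agree modulo $n$. The lowest such monomials are $|p_2|^2$ and $|p_3|^2$. Equation (6.2) is solved for both in appendix B. Adding (5.2), we arrive at
$$\boxed{\ R_n=R_n^{(0)}+r_2|p_2|^2+r_3|p_3|^2+O\big(l^{\min(4,\,32/n)}\big)\ }\tag{6.3}$$
with
$$r_2=\frac{\sigma_2^2c_4}{[3]}\left\{-[4][5]+\frac n4[1]\sum_{d=3}^{n-3}X_d\Big(2[2]^2+c_4\log\frac{X_d}{[d]^2}\Big)\right\},\tag{6.4}$$
$$r_3=\frac{\sigma_3^2[1]c_6}{[3]c_2}\left\{-\frac32[5]c_2c_3+\frac n4\sum_{d=3}^{n-3}X_d\Big(2[2]^2c_d^2+\frac{c_6}{4c_2}\big(c_d^2+c_2-\tfrac12\big)\log\frac{X_d}{[d]^2}\Big)\right\}.\tag{6.5}$$
Here $\sigma_2,\sigma_3$ are given by (4.7) and (4.8), and $p_3$ is absent for $n=6$.

The prefactors of (6.4) and (6.5) have simple poles at the excluded values $n=8$ and $n=12$, respectively. The braces vanish at exactly these values. This cancellation between $H$ and $\Delta A_{\rm BDS}$ checks their relative normalization at both orders.

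### 6.2 Cross-ratios and mass parameters

To first order, the parameters are Fourier components of the cross-ratios. With $r$ summed modulo $2n$, (4.1) and (4.10) give
$$\begin{aligned}\frac1n\sum_{r\ \rm odd}e^{i\pi jr/n}\,\delta T^{[r]}_{1,1}&=F_j(3)\,p_j-F_{n-j}(3)\,\bar p_{n-j},\\ \frac1n\sum_{r\ \rm even}e^{i\pi jr/n}\,\delta T^{[r]}_{2,1}&=\tilde F_j(3)\,p_j+\tilde F_{n-j}(3)\,\bar p_{n-j},\\ \frac1n\sum_{k=0}^{n-1}(-1)^k\omega^{-jk}\,y_1^{o\,[2k]}&=\chi_j,\end{aligned}\tag{6.6}$$
where $p_j=0$ for $j>N$. For $j=2,3$ the first line gives $p_j$ directly. For $4\le j\le N$ the first two lines form a $2\times2$ system.

This system is invertible. Since $\log\Psi_0$ is strictly convex, $g_j(\alpha)$ increases strictly with $\alpha$, so $\tau^{(j)}\ne0$ by (4.5). The frequencies in (4.1) are distinct, so a nonzero variation of the $p_j$ changes $y(\theta)$. By (iii) it must then change the cross-ratios, and these are determined by the $T_{a,1}$ through the T-system.

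For general AdS$_5$ kinematics we thus obtain
$$\boxed{\ R_n=R_n^{(0)}+\sum_{j=2}^{n-4}h_j|p_j|^2+\sum_{j=3}^{n-3}h_j^\perp\chi_j\chi_{n-j}+\Delta A^{(2)}_{\rm BDS}+\text{cubic terms}.\ }\tag{6.7}$$
The coefficients are given by (5.1), (5.6) and (6.1), and the $3(n-5)$ coordinates by (6.6).

### 6.3 Six and seven cusps

For $n=6$, (6.7) becomes
$$R_6=R_6^{(0)}+\frac{\sigma_2^2}{16}\Big(2\sqrt3-\frac94-\frac32\log2\Big)|p_2|^2+\Big(\frac1{3\pi}-\frac29\log2\Big)\chi_3^2+\cdots.$$
Dividing the first correction by $R_6^{(0)}+\pi^2/12$ gives $-0.0528\,l^{8/3}$, as in [9]. The second agrees with the exact $\mathbb Z_6$-symmetric solution of [4], for which $A_{\rm free}=\frac\pi6-\frac{\varphi^2}{3\pi}$, $u=1/(4\cos^2\frac\varphi3)$ and $\chi_3^2=-\varphi^2$.

For $n=7$ in AdS$_4$,
$$R_7\approx-1.9025+0.1074\,|p_2|^2+0.7709\,|p_3|^2+O(l^4),$$
with $p_2,p_3$ given in section 5.3. By (5.4), the first correction divided by $R_7^{(0)}+\pi^2/6$ is $-0.7076\,|\kappa_7G|^2l^{16/7}$. This is the coefficient found in [9], now multiplying the exact $G$.

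For general seven-point kinematics, put $\hat u_j=\frac17\sum_r\omega^{jr}\log u_{r,r+3}$. Then
$$R_7\approx-1.9025+0.2235\,|\hat u_2|^2+0.3022\,|\hat u_3|^2-0.2377\,\chi_3\chi_4+\text{cubic terms}.$$

## 7 Conclusions and discussion

The identity (3.2) expresses the variation of the area through the TBA solution at finite $\theta$. Near the regular polygon, the linear response of the Y-functions therefore determines the area to second order. From this and the inputs (i)–(iii) we derived the first two terms of the AdS$_4$ expansion, the mass-coupling relation and the AdS$_5$ Hessian for all $n\notin4\mathbb Z$.

We have not treated $n\in4\mathbb Z$, where monodromy terms enter the area [23]. The cancellation of poles in (6.4) and (6.5) suggests that these formulas extend to such $n$ as limits, but we have not shown this. Higher orders require terms mixing $p_j$ with $\bar p_j$ in the Y-functions, which the conformal limit alone does not supply. A fourth-order version of the reflection relation of [20], combined with (3.2), might provide them.

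## A Norms of the linear modes

**Even modes.** Equations (4.3) and (4.4) solve the linearized T-system for real $j$, since it is an identity among Wronskians. For integer $j$ one has $F_j(n-d)=(-1)^jF_j(d)$, so $\tau_{a,N}=0$ and $\tau_{a,N-1}=(-1)^j\tau_{a,1}$.

Take a second solution $\tau'$ with $j'$ near $j$. Since $\delta L=w\,\delta y$ for both, the sum of $\delta y\,\delta L'-\delta y'\,\delta L$ over $a$ and $1\le s\le N-1$ vanishes. This reads
$$(\lambda'-\lambda)\,\tau\cdot D\tau'=\sum_a\tau'_{a,N}\big((\lambda-I')\tau\big)_{a,N-1}.$$
Define $\hat F(d)=2\sum_\alpha\nu_\alpha g_j(\alpha)c_{(2\alpha+j)d}$. Because $F_j(1)=F_j(2)=0$ for all $j$, we have $\partial_jF_j(n-d)=-(-1)^j\pi\hat F(d)$ for $d=1,2$. By (4.4),
$$\partial_j\tilde F_j(n-2)=-(-1)^j\pi\big(\lambda\hat F(2)-Q_3\hat F(1)\big).$$
Letting $j'\to j$ and using $\partial_j\lambda=-2\pi[j]/n$, we find
$$\frac{2[j]}n\,\tau\cdot D\tau=2Q_3\tau_{1,1}\hat F(1)+\tau_{2,1}\big((\lambda^2-2)\hat F(2)-\lambda Q_3\hat F(1)\big).$$

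Adding the identity above (4.5) at $x=\alpha+j$ and $x=\alpha$ gives
$$8\Pi_\alpha=(\lambda^2-2)c_{2(2\alpha+j)}-\lambda Q_3c_{2\alpha+j}+\tilde Q_3 .$$
Also $\sum\nu_\alpha\Pi_\alpha g_j(\alpha)=0$, by (4.5) and $\sum\nu_\alpha=\sum\nu_\alpha c_{2\alpha+j}=0$. The coefficient of $\tau_{2,1}$ is therefore $-\tilde Q_3\hat F(0)$. Using (4.5) once more,
$$\frac{2[j]}n\,\tau\cdot D\tau=2F_j(3)\hat F(1)-\tilde F_j(3)\hat F(0)=32\sum_\alpha\nu_\alpha\Pi_\alpha\,g_j(\alpha)^2.\tag{A.1}$$

**Odd modes.** The Christoffel–Darboux formula for the recurrence of section 4.3, together with (4.11), gives
$$\sum_{d=3}^{n-3}\frac{f_j(d)^2}{X_d[d-1][d+1]}=\frac{f_j(n-3)\,\partial_\lambda f_j(n-2)}{[1][2][3][4]}=\frac{n\sum_b\mu_b\,c_{2(j+2b)}}{2[j][1][2][3][4]}.$$
The three-term sum equals $c_2[3]\big/\big(8[1]\prod_{k=-2}^2[j+k]\big)$. Hence
$$\sum_{d=3}^{n-3}\frac{f_j(d)^2}{X_d[d-1][d+1]}=\frac n{32\,[1]^2[2]^2[j]\prod_{k=-2}^2[j+k]}.\tag{A.2}$$

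## B Second-order averages

For the coefficient of $|p_j|^2$, the right-hand side of (6.2) is $w(1-w)(D\tau^{(j)})^2$, with $w=X_d/(X_d+\rho_a)$. Put $k_2=\sigma_2c_4/[3]$ and $k_3=\sigma_3c_6/(c_2[3])$. From (4.1) and (4.6),
$$(D\tau^{(2)})_{a,s}=2[1]k_2(X_d+\rho_a),$$
$$(D\tau^{(3)})_{1,s}=[2]k_3c_d(X_d+\rho_1),\qquad(D\tau^{(3)})_{2,s}=2[1]k_3c_d(X_d+\rho_2).$$
We use $c_d^2=c_2^2-X_d$ and
$$(2-I)X=4[1]^2X-2[1]^2c_4,\qquad(2-I)X^2=4[2]^2X^2-4[1][3]c_4X-[1]^2([3]^2+[5]^2).$$
With these, (6.2) becomes a polynomial identity in $X_d$. Its solution for $j=2$ is
$$\bar t_{a,s}=k_2^2\,\rho_aX_d,$$
and for $j=3$ it is
$$\bar t_{1,s}=\tfrac14k_3^2[1][3]\,X_d\big(c_d^2+c_2-\tfrac12\big),\qquad\bar t_{2,s}=k_3^2[1]^2X_d\big(c_d^2+\tfrac12c_1c_3\big).$$
The amplitudes of $\delta\log u_s$ are $2[1][2]^2k_2$ and $2[1][2]^2k_3c_d$, respectively. Substitution into (6.1) gives the sums in (6.4) and (6.5).
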